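\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}

\title{Extremal Jacobian rings of Argyres--Douglas type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We classify the isolated singularities of weight $n+m+1$, $m>n$, in variables of weights $2,\ldots,n$ whose Jacobian ring has a nonzero derivation of weight one. This decides, for every coprime pair $3\le n<m$, the conjecture of Kang--Lawrie--Song that one extra jet syzygy singles out the fat point of the Argyres--Douglas theory $(A_{n-1},A_{m-1})$. The conjecture holds if $n\le6$ or $m\ge2n-1$. It fails for infinitely many pairs, the first being $(7,12)$. The main tool is a vanishing lemma for vector fields of negative weight, which turns the derivation into a system of coordinates.
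\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the last few years, arc spaces of fat points have become a standard way to model the indices of four-dimensional superconformal field theories \cite{BBJ,ABBST,KLS1}. The basic examples are the Argyres--Douglas theories $(A_{n-1},A_{m-1})$ with $(n,m)=1$. Here the fat point is the critical scheme of a polynomial of weight $n+m+1$ in variables of weights $2,\ldots,n$, as proposed in \cite{XY}. Such polynomials have many moduli. Kang, Lawrie and Song \cite[\S III]{KLS2} conjectured that an \emph{extremality condition} on the syzygies of the first jet ring removes all of them. Their evidence is a computer calculation for $n=3$, $m\le23$, for $n=4$, $m\le11$, and for $(n,m)=(5,6)$. In this note we determine exactly when their conjecture is true.

Let $S=\C[x_2,\ldots,x_n]$, where $n\ge3$ and $x_j$ has weight $j$. A \emph{potential} is a homogeneous $P\in S$ of weight $d\ge2n+2$ whose only critical point is the origin. Two potentials are \emph{equivalent} if they differ by a graded automorphism of $S$. We write $\p_j=\p/\p x_j$ and $I=(\p_2P,\ldots,\p_nP)$. Adjoin variables $x_j'$ of weight $j$, and put $f'=\sum_j(\p_jf)x_j'$. The first jet ring of $S/I$ is defined by the relations $\p_jP$ and $(\p_jP)'$. Let $\beta_e(P)$ be the number of minimal syzygies among these relations which have weight $e$ and degree one in the $x_j'$. Following \cite{KLS2}, we call $P$ \emph{extremal} if
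\[
 \beta_d(P)=\beta_{d+1}(P)=1.
\]
The conjecture says that for coprime $n<m$ and $d=n+m+1$ there is a unique extremal Jacobian ideal, up to a graded change of coordinates. An extremal potential is determined up to a scalar by its ideal (Lemma~\ref{lem:low}), so we may speak of potentials instead.

The natural candidate is $\Phi_n$, where
\[
 \Phi_k:=[z^d]\,(1+x_2z^2+\cdots+x_kz^k)^{(d-1)/k}.
\]
The critical scheme of $\Phi_n$ is the scheme of parametrizations of the curve $x^m=y^n$ from \cite{FGS}, whose ring of functions is the spherical part of a finite-dimensional rational Cherednik module \cite{GORS}.

Call a set $W$ of weights \emph{admissible} if, for every $J\subset W$, at least $|J|$ of the numbers $d-j$, $j\in W$, lie in the semigroup generated by $J$. We call $(n,m)$ \emph{exceptional} if $d=3w+2$ for some $3\le w<n$ and the set $\{3,\ldots,n\}\setminus\{w,w+1\}$ is admissible.

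\begin{thm}\label{thm:main}
Let $3\le n<m$ be coprime and $d=n+m+1$. Then $\Phi_n$ is an extremal potential. It is the only one up to equivalence if and only if $(n,m)$ is not exceptional.
\end{thm}

We deduce this from a classification which assumes neither coprimality nor $\beta_d=1$.

\begin{thm}\label{thm:class}
A potential has $\beta_{d+1}\ne0$ if and only if it is equivalent to one of the form
\begin{enumerate}
\item[(I)] $\Phi_k+Q(x_{k+1},\ldots,x_n)$, where $3\le k\le n$, or
\item[(II)] $3x_wx_{w+1}^2+x_2x_w^3+Q$, where $d=3w+2$, $3\le w<n$, and $Q$ does not involve $x_w,x_{w+1}$.
\end{enumerate}
\end{thm}

Syzygy conditions for potentials on a simple Lie algebra are studied in \cite{KLS3,Kang}, and the resulting critical schemes are identified with associated schemes of vertex algebras in \cite{AY}. We know of no earlier result on uniqueness among all potentials beyond the calculations mentioned above. We do not address the separate conjecture that the full arc space computes the index; for some related vertex algebras this fails \cite{AD}.

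\subsection*{Attribution and AI disclosure}
Lemma~\ref{lem:low}(c) is a weighted version of the classical fact that a smooth form which is not determined by its Jacobian ideal is a Thom--Sebastiani sum; see \cite{Wang}. The recursion in \S\ref{sec:chain} is modelled on the Lenard--Magri recursion \cite{Magri}. This note was written by an AI system, and no proof relies on a computer calculation.

\section{The proof of the main theorem}
\subsection{Vertical vector fields}\label{sec:vertical}
Fix a potential $P$, and let $\m=(x_2,\ldots,x_n)$ and $S_k=\C[x_2,\ldots,x_k]$. All polynomials, vector fields and coordinate changes are homogeneous, and $\p_j$ has weight $-j$. In \S\S\ref{sec:vertical}--\ref{sec:low} some of the variables may be absent. Since $d>2n$, we have $P\in\m^3$. The $\p_jP$ form a regular sequence and the Koszul fields $(\p_iP)\p_j-(\p_jP)\p_i$ have weight at least $3$. Hence
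\begin{equation}\label{eq:koszul}
 vP=0\ \Longrightarrow\ v=0\qquad\text{for every vector field $v$ of weight at most }2.
\end{equation}

A field of negative weight is locally nilpotent and preserves each $S_k$. We call it \emph{$k$-vertical} if it kills $S_k$. This is automatic in weight less than $-k$.

Commuting fields $e_j$ of distinct weights $-j$ which do not vanish at the origin can be \emph{straightened}, that is, made equal to $\p_j$. Indeed, applying $\exp(\sum_jt_je_j)$ to the coordinate subspace on which these $x_j$ vanish gives a graded polynomial map with invertible linear part, and such a map is an automorphism.

We use two theorems from singularity theory. If all critical points of a small deformation of an isolated critical point have the same critical value, then there is only one of them \cite{Laz,Gab}. Next, let $P+\sum_is_im_i$ be the miniversal unfolding given by a monomial basis $m_i$ of $S/I$. On its $\mu$-constant stratum, $s_i=0$ whenever the weight of $m_i$ lies strictly between $0$ and $d$ \cite{Var}.

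\begin{lem}\label{lem:polar}
Let $A\subset S$ be generated by some of the variables. Let $Z$ be the zero set of the $\p_jP$ with $x_j\notin A$.
\begin{enumerate}
\item[(a)] If $v$ has negative weight, $vA=0$ and $vP\in A$, then $vP$ and all its first partial derivatives vanish on $Z$.
\item[(b)] If $\ell\in A$ has weight less than $d$ and vanishes on $Z$, then $\ell\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Both $vP$ and $[\p_j,v]P$ lie in the ideal defining $Z$, and
\[
 v(\p_jP)=\p_j(vP)-[\p_j,v]P.
\]
So $v$ preserves this ideal. The orbit $p(t)$ of a point $p\in Z$ is a polynomial curve in $Z$ on which $A$ is constant. Thus $\p_jP(p(t))$ is an affine function of $t$ with slope $\p_j(vP)(p)$, and it suffices to show that the orbit is constant. If it is not, then $\sigma:=\max_j\deg x_j(p(t))/j\ge1/n$. The point with coordinates $\lim_{t\to+\infty}t^{-j\sigma}x_j(p(t))$ is nonzero. It is critical for $P$, because $\sigma(d-j)>1$ for all $j$. This is a contradiction.

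(b) A critical point of $P+t\ell$ lies in $Z$. So $\ell$ vanishes there, and by Euler's formula so does $P$. Hence $P+t\ell$ has a single critical point near the origin for small $t$, and the deformation is $\mu$-constant. Its tangent vector in the miniversal unfolding is the class of $\ell$ in $S/I$. Since $0\in Z$, a nonzero $\ell$ has positive weight, so this class is zero.
\end{proof}

\begin{lem}\label{lem:vertical}
Let $v$ be a $k$-vertical field whose weight is negative and at most $2-k$. If $vP\in S_k$, then $v=0$. In particular, $I\cap S_k$ vanishes in weights less than $d-k$.
\end{lem}
\begin{proof}
Take $A=S_k$ in Lemma~\ref{lem:polar} and suppose that $v\ne0$. Then $vP\neq0$ vanishes on $Z$ together with its partial derivatives. Either $vP$ is a monomial in $x_2$, so that $x_2$ vanishes on $Z$, or $\p_j(vP)\ne0$ for some $j\ge3$. In both cases a nonzero element of $S_k$ of weight less than $d-k$ vanishes on $Z$.

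Let $\ell$ be such an element of least weight. By part (b), $\ell=v_1P$ for a field $v_1$ of weight less than $-k$, which is $k$-vertical. By part (a), the partial derivatives of $\ell$ vanish on $Z$. This contradicts minimality.
\end{proof}

\subsection{Syzygies of low weight}\label{sec:low}
For $-d<i\le1$, put
\[
 D_i=D_i(P):=\{H\in S\text{ of weight }d+i:\ \p_jH\in I\text{ for all }j\}.
\]
By Euler's formula and \eqref{eq:koszul}, the map $\xi\mapsto\xi P$ identifies the fields of weight $i$ preserving $I$ with $D_i$. For $H\in D_0$, define $\lambda_j(H)\in\C$ by $\p_jH\equiv\lambda_j(H)\p_jP$ modulo $\m I$.

\begin{lem}\label{lem:low}
\begin{enumerate}
\item[(a)] Let $0\ne H\in D_i$, let $k$ be minimal with $H\in S_k$, and write $\p_kH=eP$. Then $i\ge0$ and $e$ does not vanish at the origin. In particular, $H\in D_0$ is determined by the $\lambda_j(H)$.
\item[(b)] We have $\beta_d=\dim D_0$ and $\beta_{d+1}=\dim D_1$.
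\item[(c)] We have $\dim D_0>1$ if and only if $P$ is \emph{decomposable}, that is, equivalent to a sum of two nonzero polynomials in disjoint sets of variables.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:vertical}, $e(x_j)\ne0$ for some $j\le k$. This polynomial has weight $j+i-k\le1$. So it is a constant, and $i=k-j\ge0$.

(b) A syzygy $\sum_jg_j(\p_jP)'+\sum_jh_j\p_jP=0$ of weight $d+i$ gives the polynomial $H=\sum_jg_j\p_jP$. It lies in $D_i$ because $H'=\sum_j(g_j'-h_j)\p_jP$. By \eqref{eq:koszul}, this is a bijection onto $D_i$. By (a) there are no such syzygies in weight less than $d$, and those of degree zero in the $x_j'$ have weight at least $d+3$. As $S$ vanishes in weight one, the syzygies of weights $d$ and $d+1$ are all minimal.

(c) The two summands of a decomposition are independent elements of $D_0$. Conversely, let $G$ be the identity component of the group of graded automorphisms preserving $I$. The element of its Lie algebra corresponding to $H\in D_0$ has linear part $\frac1d\sum_jj\lambda_j(H)x_j\p_j$. By (a), $G$ is therefore a torus. Choose coordinates in which it is diagonal, and decompose $P=\sum_\chi P_\chi$ into eigenvectors. The $P_\chi$ lie in $D_0$ and span it.

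The space $I/\m I$ is one-dimensional in weight $d-j$. So $\lambda_j(P_\chi)$ equals $1$ for one $\chi$ and $0$ for the others, and the sets $J_\chi=\{j:\lambda_j(P_\chi)=1\}$ are disjoint. The field $\frac1d\sum_{j\in J_\chi}jx_j\p_j$ sends $P$ to $P_\chi$, hence fixes $P_\chi$. Thus $P_\chi$ involves only the $x_j$ with $j\in J_\chi$.
\end{proof}

\subsection{A chain of commuting fields}\label{sec:chain}
Fix $0\ne H\in D_1$, and let $k$ be minimal with $H\in S_k$.

\begin{lem}\label{lem:chain}
In suitable coordinates there are an index $2\le w<k$ and a field $V$ of weight $1-w$, vanishing at the origin, such that
\begin{equation}\label{eq:chain}
 \p_jP=\p_{j+1}H\quad(w\le j<k),\qquad VP=\p_wH.
\end{equation}
\end{lem}
\begin{proof}
Put $e_k=\p_k$ and define fields $e_j$ of weight $-j$ recursively by $e_jP=e_{j+1}H$. Let $V=e_{w-1}$ be the first one which vanishes at the origin. Then $w\ge2$, and $w<k$ by Lemma~\ref{lem:low}(a). It suffices to prove that $e_w,\ldots,e_{k-1}$ commute. We can then straighten them and rescale $x_k$ so that $e_k=\p_k$ on $S_k$.

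If $e_a$ and $e_b$ commute and $w\le a,b<k$, then
\begin{equation}\label{eq:swap}
 e_ae_{b+1}H=e_ae_bP=e_be_{a+1}H.
\end{equation}
Suppose that $\gamma=[e_j,e_i]\ne0$ for some $w\le i<j<k$. Choose $j$ maximal, and then $i$ maximal. We have $\gamma P=e_je_{i+1}H-e_ie_{j+1}H\in S_k$. On $S_k$, the field $e_k$ commutes with every field of negative weight. So for $j+2\le b\le k$, equation \eqref{eq:swap} gives
\[
 e_b(\gamma P)=e_{b-1}\bigl(e_je_{i+2}H-e_ie_{j+2}H\bigr).
\]
Applying \eqref{eq:swap} to the commuting pairs $(e_j,e_{i+1})$ and $(e_i,e_{j+1})$ shows that both terms in the bracket equal $e_{i+1}e_{j+1}H$. Hence $\gamma P\in S_{j+1}$. The weight of $\gamma$ is at most $-j-2$, so $\gamma=0$ by Lemma~\ref{lem:vertical}, a contradiction.
\end{proof}

Call $F\in S_k$ \emph{Hankel} if $\p_a\p_bF$ depends only on $a+b$ for $w\le a,b\le k$. By \eqref{eq:chain}, $H$ is Hankel. Put $\gamma_j=[\p_j,V]$, and note that $\gamma_k$ is $k$-vertical. For $w\le j<k$ we have $\gamma_jP=\p_j\p_wH-V\p_{j+1}H\in S_k$, so
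\[
 \p_b(\gamma_jP)+\gamma_b(\p_jP)=\p_w\p_b\p_jH-V\p_b\p_{j+1}H.
\]
For $w\le b\le k$ the right side depends only on $b+j$. Consequently
\begin{equation}\label{eq:gamma}
 \p_b(\gamma_jP)+\gamma_b(\p_jP)=\p_{b-1}(\gamma_{j+1}P)+\gamma_{b-1}(\p_{j+1}P),
 \qquad j+2\le b\le k.
\end{equation}

\subsection{Chains ending in weight two}
\begin{lem}\label{lem:crit}
Let $F,H\in S_k$ have weights $d,d+1$, and let $V$ be a field of weight $-1$ on $S_k$. Suppose that \eqref{eq:chain} holds with $w=2$ and with $F$ in place of $P$. Then $F$ is Hankel. If a field $\delta$ of negative weight on $S_k$ kills $\p_kF$, then the $\delta$-orbit of the origin consists of critical points of $F$.
\end{lem}
\begin{proof}
For $a,b<k$ we have $\p_a\p_{b+1}F=\p_{a+1}\p_{b+1}H=\p_{a+1}\p_bF$, so $F$ is Hankel. Moreover
\begin{equation}\label{eq:last}
 \p_2\p_{j-1}F=\p_j(VF),\qquad 3\le j\le k.
\end{equation}
The critical locus of $\p_kF$ is $\delta$-stable and contains the origin. We show by induction on weight that all second partial derivatives of $F$ vanish on it; Euler's formula then gives the same for the first ones. If $a+b\ge k+2$, then $\p_a\p_bF$ is a partial derivative of $\p_kF$. Otherwise it is given by \eqref{eq:last}. Expanding the right side and using Euler's formula expresses it through second partial derivatives of smaller weight.
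\end{proof}

\begin{lem}\label{lem:two}
If $w=2$, then $P$ is equivalent to a potential of the form {\rm(I)}.
\end{lem}
\begin{proof}
By \eqref{eq:chain}, $P=F+Q$ with $F\in S_k$ and $Q\in\C[x_k,\ldots,x_n]$, and $VQ\in S_k$. Let $V^\circ=\sum_{j=3}^kv_j\p_j$ be the restriction of $V$ to $S_k$. Expand
\[
 V-\sum_{j<k}v_j\p_j=\sum_\alpha x^\alpha t_\alpha,
\]
where the $x^\alpha$ are the monomials in $x_2,\ldots,x_{k-1}$ and the $t_\alpha$ are fields in $x_k,\ldots,x_n$. Then $t_\alpha Q\in\C[x_k]$. If $v_k\ne0$, some $t_\alpha$ has a nonzero constant coefficient of $\p_k$. Straightening it changes only $x_{k+1},\ldots,x_n$, and after moving a power of $x_k$ into $F$ we get $\p_kQ=0$. So we may assume that
\begin{equation}\label{eq:either}
 v_k=0\quad\text{or}\quad \p_kQ=0.
\end{equation}
Now expand the $k$-vertical field $V-V^\circ$ in the same way. If one of the resulting $t_\alpha Q\in\C[x_k]$ were nonzero, Lemma~\ref{lem:polar}(b) with $A=S_k$ would give $x_k\in I$. Thus $(V-V^\circ)P=0$ and $V=V^\circ$. By \eqref{eq:either}, $V$ and all $\gamma_j$ kill $Q$, and Lemma~\ref{lem:crit} applies to $F$.

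For weight reasons $\gamma_k=0$ and $\gamma_{k-1}=c\,\p_k$ for a constant $c$. We show by descending induction on $j\le k-2$ that $\delta:=\gamma_j-c(k-j)\p_{j+1}$ vanishes. Substitute the known $\gamma$'s in \eqref{eq:gamma}. Since $F$ is Hankel and
\[
 (k-j)+(k-b)=(k-j-1)+(k-b+1),
\]
we get $\p_b(\delta P)=0$ for $j+2\le b\le k$. So $\delta P=\delta F\in S_{j+1}$.

In particular $\delta(\p_kF)=0$, and the $\delta$-orbit of the origin is critical for $F$. By \eqref{eq:either}, it is also critical for $Q$: if $v_k=0$, then $x_k$ vanishes on it. The orbit is therefore a point. So $\delta$, which has weight $-j-1$, is $(j+1)$-vertical, and Lemma~\ref{lem:vertical} gives $\delta=0$. We conclude that
\[
 V=c\sum_{j=2}^{k-1}(k-j)x_j\p_{j+1}.
\]

Any two multisets of $r$ integers in $[2,k]$ with the same sum are related by moves $\{a,b+1\}\leftrightarrow\{a+1,b\}$. Since $F$ is Hankel, it follows that
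\[
 F=\sum_{d/k\le r\le d/2}\frac{c_r}{r!}\,[z^d]\Bigl(\sum_{j=2}^kx_jz^j\Bigr)^r
\]
for some constants $c_r$. If $x^\alpha$ has weight $d-1$ and degree $r$, the coefficient of $x^\alpha/\alpha!$ in $VF$ is $c(kr-d+1)c_r$. So \eqref{eq:last} gives
\begin{equation}\label{eq:rec}
 c_{r+1}=c(kr-d+1)\,c_r,\qquad d/k\le r\le d/2-1.
\end{equation}

Suppose that $c=0$. Then all monomials of $F$ have degree $r=\lceil d/k\rceil$. The $x_2$-axis is not critical, so one of them is $x_2^{r-1}x_i$, and $d\le2(r-1)+k$. Since $d\ge2k+2$, this gives $r-1\ge3$ and then $d\le k(r-1)$, which is false.

Hence $c\ne0$, and $\p_kQ=0$ by \eqref{eq:either}. The $x_k$-axis is not critical, so $k\nmid d-1$. Now \eqref{eq:rec} says that $F$ is a multiple of $[z^d](1-kc\sum_jx_jz^j)^{(d-1)/k}$, which becomes $\Phi_k$ after rescaling the variables.
\end{proof}

\subsection{Chains ending in higher weight}
\begin{lem}\label{lem:short}
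If $w\ge3$, then $k=w+1$ and $d=3w+2$. Moreover $[\p_w,V]=0$, the field $V$ acts on $S_k$ as $cx_2\p_k$ with $c\ne0$, and $H$ contains the monomial $x_k^3$.
\end{lem}
\begin{proof}
For $w\le j<k$ the field $\gamma_j$ has weight at most $-j-2$. By descending induction, \eqref{eq:gamma} gives $\gamma_jP\in S_{j+1}$ and Lemma~\ref{lem:vertical} gives $\gamma_j=0$. So on $S_k$ the field $V$ is a combination of $\p_{w+1},\ldots,\p_k$ with coefficients in $\m\cap S_{w-1}$, and $V^2S_k\subset\m^2$. Also $V$ preserves the powers of $\m$, so $VP\in\m^3$. From \eqref{eq:chain},
\begin{equation}\label{eq:axis}
 \p_w^2P=\p_{w+1}(VP),\qquad \p_w^aP=V\p_{w+1}\p_w^{a-2}P\quad(a\ge3).
\end{equation}

The $x_w$-axis is not critical, so $\p_w^aP$ has a nonzero linear term for some $a\ge2$. The first equation excludes $a=2$, and two applications of the second exclude $a\ge5$. If $k\ge w+2$, then
\[
 \p_w^3P=V\p_{w+2}(VP)\in\m^2,\qquad \p_w^4P=V^2\p_{w+1}^2P\in\m^2.
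\]
Hence $k=w+1$, $V=cx_2\p_k$ on $S_k$, and $d=aw+2$ with $a\in\{3,4\}$.

Suppose that $a=4$. As $\p_w^4P=cx_2\p_k^3(VP)$, the polynomial $VP$ contains $x_k^3$. So $V$ contains the term $x_k\p_{2w}$, and $d\ge2n+2$ forces $n=2w$. By weight, only $\p_2P$ and $\p_{w+2}P$ can be nonzero on the $(x_w,x_{2w})$-plane. There $\p_{w+2}P$ is a combination of $x_w^3$ and $x_wx_{2w}$. The first monomial does not occur since $\p_w^3P\in(x_2)$, and the second does not occur since $\p_wP$ does not involve $x_{2w}$. So the plane contains a curve of critical points, a contradiction.

Thus $a=3$, and $cx_2\p_k^3H=\p_w^3P\ne0$.
\end{proof}

\begin{lem}\label{lem:normal}
If $w\ge3$, then $P$ is equivalent to a potential of the form {\rm(II)}.
\end{lem}
\begin{proof}
Write $y=x_w$ and $u=x_{w+1}$, and note that $n\le3w/2$. Rescale the variables and translate $u$ by an element of $S_{w-1}$, so that $c=1$ and $H|_{y=0}$ is a monic cubic in $u$ with no quadratic term. The equation $\p_y^2H=V\p_yP=x_2\p_u^2H$ then gives
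\[
 H=u^3+3x_2uy^2+\phi uy+\psi u+\rho_0y+\sigma,\qquad \phi,\psi,\rho_0,\sigma\in S_{w-1}.
\]

\emph{Step 1: separating $y$ and $u$.}
Write $\p_2H=eP$ and put $t=[\p_y,e]$. On $S_{w+1}$ we have $t=\tau\p_u$, where $\tau$ is the coefficient of $y$ in $e(u)$. Also
\[
 tP=\p_y\p_2H-e(\p_uH)\in S_{w+1}.
\]
Comparing coefficients of $uy$ gives $6\tau=6-6\tau$. So $V-2x_2t$ is $(w+1)$-vertical, and it vanishes by Lemma~\ref{lem:vertical}. The fields $\p_y$ and $2t$ commute by weight, and straightening them does not change $x_2,\ldots,x_{w+1}$. Then $x_2\p_uP=\p_yH$, so $x_2$ divides $\phi$ and $\rho_0$. After translating $y$ we reach
\[
 \begin{aligned}
 P&=3u^2y+x_2y^3+\psi y+\rho u+Q,\\
 H&=u^3+3x_2uy^2+H_1,\qquad H_1=\psi u+x_2\rho y+\sigma,
 \end{aligned}
\]
with new $\psi,\rho,\sigma\in S_{w-1}$ and with $Q$ independent of $y,u$. It remains to prove that $H_1=0$.

\emph{Step 2: treating $y$ and $u$ as parameters.}
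For $l<w$, put $M_l=S_l+S_ly+S_lu$. We claim:
\begin{itemize}
\item[$(*)$] a field $v$ of negative weight with $vP\in M_{w-1}$ kills $x_2,y,u$, and its coefficients do not involve $y,u$.
\end{itemize}
Indeed, $\p_uP$, $[\p_u,v]P$ and $[\p_y,v]P$ lie in $S_{w+1}$. So Lemma~\ref{lem:vertical} gives $[\p_u,v]=0$ and $[\p_y,v]=\kappa\p_u$ with $\kappa\in\C$. Thus $v(y)=a$ and $v(u)=b+\kappa y$ with $a,b\in S_{w-1}$. The part of $vP$ of degree at least two in $y,u$ is
\[
 v(x_2)y^3+6\kappa uy^2+3a(u^2+x_2y^2)+6buy,
\]
and its vanishing proves $(*)$.

It follows that Lemma~\ref{lem:vertical} holds for $l$-vertical fields $v$ with $vP\in M_l$. In its proof, take $A=S_l[y,u]$ and choose $\ell$ of least weight in $M_l$. This space is closed under partial derivatives, and the fields $v$ and $v_1$ kill $A$ by $(*)$.

\emph{Step 3: there is no second chain.}
Let $l\ge2$ be minimal with $H_1\in M_l$, and suppose that $l\ge3$. Define $e_l=\p_l$ and $e_jP=e_{j+1}H_1$. This is possible because, inductively, $(*)$ gives $e_{j+1}H_1=e_{j+1}H\in I\cap M_l$. All these fields kill $x_2$, so the chain ends in a weight $w'\ge3$.

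They are also fields in the variables other than $y,u$. Hence they preserve the spaces $M_j$ and can be straightened without involving $y,u$. By Step 2, the proofs of Lemma~\ref{lem:chain}, equation \eqref{eq:gamma} and Lemma~\ref{lem:short} now apply with $H_1$ and $M_j$ in place of $H$ and $S_j$. In the case $a=4$, the variable $x_{2w'}$ is neither $y$ nor $u$, since the last field of the chain does not kill it. We obtain $d=3w'+2$, contradicting $w'<w$.

Hence $\psi,\rho,\sigma\in\C[x_2]$, and
\[
 \p_2H-\tfrac12y\,\p_uP=(\p_2\psi)u+(\tfrac12\rho+x_2\p_2\rho)y+\p_2\sigma
\]
lies in $I\cap M_2$. It equals $vP$ for a field of weight $-1$. Such a field is $2$-vertical, so it vanishes by Step 2. Therefore $\psi=\rho=\sigma=0$.
\end{proof}

\subsection{Extremal potentials}
\begin{proof}[Proof of Theorem~\ref{thm:class}]
Necessity follows from Lemmas~\ref{lem:low}, \ref{lem:chain}, \ref{lem:two} and \ref{lem:normal}. Conversely, in case (II) we have $x_{w+1}^3+3x_2x_{w+1}x_w^2\in D_1$.

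In case (I), put $X=1+\sum_{j=2}^kx_jz^j$ and $X^{(d-1)/k-1}=\sum_lb_lz^l$, so that $\p_j\Phi_k=\frac{d-1}kb_{d-j}$. Logarithmic differentiation in $z$ gives
\begin{equation}\label{eq:b}
 kl\,b_l+\sum_{j=2}^k\bigl(kl-(d-1)j\bigr)x_jb_{l-j}=0.
\end{equation}
For $l=d-1$ the term $j=k$ drops out. Hence $\Phi_k$ and $H=[z^{d+1}]X^{(d-1)/k}$ satisfy \eqref{eq:chain} with $w=2$ and $V=-\frac1k\sum_j(k-j)x_j\p_{j+1}$. So $0\neq H\in D_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The polynomial $\Phi_n$ is an extremal potential.} Use the notation above with $k=n$. At a critical point, $b_{m+1},\ldots,b_{m+n}$ vanish, and then \eqref{eq:b} shows that $X^{m/n}$ is a polynomial in $z$. By coprimality $X$ is the $n$th power of a polynomial of degree at most one. It has no linear term, so $X=1$.

We already have nonzero elements $\Phi_n\in D_0$ and $H\in D_1$. Suppose that $\dim D_i>1$ for $i=0$ or $1$. Since $I$ is one-dimensional in weight $d+i-n$, some nonzero element of $D_i$ lies in $S_{n-1}$. Lemma~\ref{lem:low}(a) gives a field $e$ of negative weight, nonzero at the origin, with $e\Phi_n\in S_{n-1}$. Then $e(\p_n\Phi_n)=0$, and Lemma~\ref{lem:crit} produces a curve of critical points. Hence $\dim D_0=\dim D_1=1$.

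\emph{Pairs which are not exceptional.} We use Kouchnirenko's criterion \cite[Lemma 2.1 and Theorem 2.2]{HK}: a polynomial of weight $d$ with an isolated critical point at the origin, in variables of given weights at most $d/2$, exists if and only if the set of weights is admissible. Such polynomials then form a dense open set.

By Lemma~\ref{lem:low}(c), an extremal potential of the form (I) has $k=n$. For $P=3u^2y+x_2y^3+Q$ as in (II), with $y=x_w$ and $u=x_{w+1}$, put $W=\{2,\ldots,n\}\setminus\{w,w+1\}$. Then
\begin{equation}\label{eq:ideal}
 I=\bigl(uy,\ u^2+x_2y^2,\ y^3+\p_2Q,\ \p_jQ\ \ (j\in W\setminus\{2\})\bigr).
\end{equation}
The first two equations say that $u=0$ and $x_2y=0$. So $P$ is a potential if and only if both $Q$ and $Q|_{x_2=0}$ have isolated critical points. This requires $W\setminus\{2\}$ to be admissible. Thus $\Phi_n$ is the only extremal potential when $(n,m)$ is not exceptional.

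\emph{Exceptional pairs.} Assume that $W\setminus\{2\}$ is admissible. Then so is $W$. To see this, let $2\in J\subset W$. If $J$ contains an odd number, it generates every integer greater than $n$. Otherwise it suffices to know that $W$ has at least as many elements congruent to $d$ modulo $2$ as even elements. This is clear for even $d$, and for odd $d$ it holds because $n$ is then odd. So $P$ is a potential for general $Q$.

Next, a general $Q$ is indecomposable. Otherwise, for some partition $W=J\sqcup J'$ with $2\in J$, the translates of the sums $Q_J+Q_{J'}$ under graded automorphisms would be dense. By generic smoothness, there would be such a potential whose Jacobian ring $R_J\otimes R_{J'}$ is spanned in weight $d$ by $R_J\otimes1$ and $1\otimes R_{J'}$.

If $d$ is even, let $j=\min J'$ and $a=2$. Here $3j<d$, since $Q_{J'}\in\m^3$ and $3\nmid d$. If $d$ is odd, let $j\in J'$ be odd and $a=1$. In both cases put $b=(d-aj)/2$. By Lemma~\ref{lem:vertical}, $x_2^b$ and $x_j^a$ are nonzero in the Jacobian ring. So $x_2^b\otimes x_j^a$ has weight $d$ and is not in the span above, a contradiction.

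Fix a general $Q$ and let $H\in D_0(P)$. Setting $y=u=0$ gives an element of $D_0(Q)=\C Q$, so the $\lambda_j(H)$ with $j\in W$ are all equal. Computing the coefficient of $u^2y$ in $H$ from $\p_uH$ and from $\p_yH$ gives $\lambda_{w+1}=\lambda_w$. Computing that of $x_2y^3$ from $\p_yH$ and from $\p_2H$ gives $\lambda_w=\lambda_2$. Hence $D_0(P)=\C P$ by Lemma~\ref{lem:low}(a).

If $\dim D_1(P)>1$, some nonzero $H\in D_1(P)$ does not contain $u^3$. Graded automorphisms only rescale this coefficient, because $u^3$ is the only monomial of weight $3w+3$ in the variables of weights divisible by $w+1$. By Lemmas~\ref{lem:short} and \ref{lem:two}, $P$ is then equivalent to a potential of the form (I). Being indecomposable, it is equivalent to $\Phi_n$, for which $\dim D_1=1$. This contradiction shows that $P$ is extremal.

Finally, the weight one field preserving \eqref{eq:ideal} is $u\p_y+x_2y\p_u$, which kills $x_2$. For $\Phi_n$, Euler's formula for $H$ gives the field $2x_2V+\sum_{j\ge3}jx_j\p_{j-1}$, which does not. So $P$ and $\Phi_n$ are not equivalent.
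\end{proof}

\begin{cor}
The extremality conjecture holds if $n\le6$, if $m\ge2n-1$, or if $m+n\not\equiv1\pmod3$. It fails whenever $n\equiv1\pmod6$ and $m=2n-2$.
\end{cor}
\begin{proof}
An exceptional pair has $m+n=3w+1\le3n-2$. For $n\le7$ the coprime solutions are $(5,8)$, $(6,7)$, $(7,9)$ and $(7,12)$. For the first three, admissibility fails at $J=\{3\}$.

Let $n\equiv1\pmod6$ and $m=2n-2$, so that $w=n-1$, and put $p=n-2$. Let $\emptyset\ne J\subset[3,p]$ generate the semigroup $\Gamma$. We need $|J|$ elements of $\Gamma$ in the interval $K=[2p+5,3p+2]$.

If $J$ meets $\{3,4,6\}$, then $\Gamma$ contains $2p+2$, which is a multiple of $12$, and we take $J+2p+2$. Otherwise let $b=\max J$. The interval $K$ meets every residue class modulo $b$, except those of $3$ and $4$ when $b=p$ and that of $6$ when $b=p-1$. So adding multiples of $b$ sends the elements of $J$ to distinct elements of $K$.
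\end{proof}

\begin{ex}[The pairs $(3,10)$ and $(7,12)$]
For $(n,m)=(3,10)$, the recursion \eqref{eq:rec} with $c=-1/3$ gives the potential
\[
 x_2x_3^4-\tfrac13x_2^4x_3^2+\tfrac1{189}x_2^7.
\]
Rescaling so that the first two coefficients are $1$ turns the last into $1/21$. This is the value computed in \cite{KLS2}.

For $(n,m)=(7,12)$ we have $d=20$ and $w=6$. The set $\{3,4,5\}$ is admissible, as witnessed by $x_3^5x_5+x_4^5+x_5^4$. So
\[
 P=3x_6x_7^2+x_2x_6^3+Q(x_2,x_3,x_4,x_5)
\]
is extremal for general $Q$ of weight $20$. The field $\xi=x_7\p_6+x_2x_6\p_7$ kills $\p_3Q,\p_4Q,\p_5Q$ and acts on the other relations by
\[
 \xi(x_6x_7)=x_7^2+x_2x_6^2,\qquad
 \xi(x_7^2+x_2x_6^2)=4x_2x_6x_7,\qquad
 \xi(x_6^3+\p_2Q)=3x_6^2x_7.
\]

The polynomials $Q$ form a space of dimension $28$. The tangent space to the equivalence class of $P$ is the weight $20$ part of $I$. Its intersection with $S_5$ lies in the Jacobian ideal of $Q$, which has dimension $6$ in this weight. By Lemma~\ref{lem:low}(b), extremal potentials with isomorphic graded Jacobian rings are equivalent. Hence the extremal rings for $(A_6,A_{11})$ have at least $22$ moduli.
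\end{ex}

\end{document}
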